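\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ob}{\operatorname{Ob}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[Trisecting a book without an invariant splitting]{Trisecting a $4$-dimensional book without an invariant Heegaard splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kegel and Schm\"aschke trisect a $4$-dimensional open book, or a bundle over $S^1$, using a Heegaard splitting of the page that is invariant under the monodromy. We construct a trisection from any three Heegaard splittings of the page, invariant or not. The resulting genus bound is never worse than theirs. In an infinite family of examples it is at most half of theirs and equals the trisection genus. A variant of the construction goes below three times the Heegaard genus of the page and determines the $T^3$-bundles for which the previously known trisections are minimal.
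\end{abstract}

\maketitle

\section{Introduction}

This article studies how much the monodromy of an open book contributes to the trisection genus of the underlying $4$-manifold.

\subsection{Open books}
An \emph{open book} presents a compact $4$-manifold $W$ as a circle of copies of a $3$-manifold $M$, the \emph{page}, which all share a surface $B\subset\partial M$, the \emph{binding}. The return map $\Phi\colon M\to M$ is the \emph{monodromy}. We write $\partial M=B\cup_C P$, so that $W$ is closed exactly if $P$ is empty. If $B$ is empty, then $W$ is the bundle $M_\Phi$ over $S^1$.

\subsection{Trisections}
A \emph{$(g;k_0,k_1,k_2)$-trisection}~\cite{GK16} cuts a closed $4$-manifold into $1$-handlebodies of genera $k_0,k_1,k_2$, which meet in pairs along $3$-dimensional handlebodies with a common boundary of genus $g$. The least possible $g$ is the \emph{trisection genus}.

Let $g(M)$ be the Heegaard genus of $M$, and let $g_\Phi(M)$ be the least genus of a Heegaard splitting whose two sides are each preserved by $\Phi$ up to isotopy. Kegel and Schm\"aschke~\cite[Theorem~1.1]{KS23} construct (relative) trisections of genus
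\begin{equation}\label{eq:old}
3g_\Phi(M)-2g(B)+2(|B|-1)\qquad\text{and}\qquad 3g_\Phi(M)+1
\end{equation}
on open books and on bundles, respectively. Here $|B|$ is the number of components of $B$ and $g(B)$ is the sum of their genera.

\subsection{Main result}
A Heegaard splitting of $M$ is described by a \emph{tunnel system}, a family of arcs with ends on $B$ whose exterior is a handlebody (a compression body if $P\neq\emptyset$). If $B$ is empty, we work in the complement $M^\circ$ of a ball and let the arcs end on the new boundary sphere. The \emph{defect} $\delta(\cH,\cH')$ of two splittings is the least number of arcs that must be added to disjoint tunnel systems for $\cH$ and $\cH'$ to make their union a tunnel system. Details are in Section~\ref{sec:background}.

\begin{thm}\label{thm:main}
Let $\cH_0,\cH_1,\cH_2$ be arbitrary Heegaard splittings of $M$. Put $\cH_{j+3}=\Phi(\cH_j)$ and
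\[
k_j=g(\cH_j)+\delta(\cH_{j+1},\cH_{j+2}),\qquad \ell=k_0+k_1+k_2 .
\]
\begin{enumerate}
\item A closed open book $\Ob(M,\Phi)$ has a trisection of type
\[
\big(\ell-2g(\partial M)+2(|\partial M|-1);\,k_0,k_1,k_2\big).
\]
\item A closed bundle $M_\Phi$ has a trisection of type
\[
(\ell+1;\,k_0+1,k_1+1,k_2+1).
\]
\item An open book $\Ob(M,B\cup_C P,\Phi)$ with boundary has a relative trisection of type
\[
\big(\ell-2g(B)+2(|B|-1);\,k_0,k_1,k_2;\,g(P),|\partial B|\big).
\]
\item A bundle $M_\Phi$ with $\partial M=P\neq\emptyset$ has a relative trisection of type
\[
\big(\ell+1;\,k_0+1,k_1+1,k_2+1;\,g(P),0\big).
\]
\end{enumerate}
A trisection diagram can be read off from arc systems realizing the three defects and meridian disks of their exteriors.
\end{thm}

Thus $3g_\Phi(M)$ can be replaced in~\eqref{eq:old} by the minimum $\ell_\Phi(M)$ of $\ell$ over all triples of splittings. Since $\delta(\cH,\cH)=0$, three copies of an invariant splitting give back all four parts of~\cite[Theorem~1.1]{KS23}. In particular,
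\[
3g(M)\leq\ell_\Phi(M)\leq 3g_\Phi(M).
\]
Other triples show that the stabilizations needed to make a splitting invariant have to be paid for once instead of three times, and often not at all.

\begin{cor}\label{cor:bounds}
\leavevmode
\begin{enumerate}
\item If $\cH$ and $\Phi(\cH)$ have a common stabilization of genus $h$, then $\ell_\Phi(M)\leq 2g(\cH)+h$. For closed $M$ it suffices that the two Heegaard surfaces, regardless of their sides, have such a stabilization.
\item Let $M$ be a connected sum of closed $3$-manifolds, each having only one Heegaard surface of minimal genus up to isotopy. Then $\ell_\Phi(M)=3g(M)$ for every $\Phi$.
\item For every closed $M\neq S^3$ and every $\Phi$ we have $\ell_\Phi(M)\leq\frac{11}{2}g(M)-1$.
\end{enumerate}
\end{cor}

The statements about closed $M$ apply both to bundles with fibre $M$ and to open books with page $M^\circ$. Possible summands in~(2) are lens spaces~\cite{BO83}, $T^3$~\cite{BO90}, and all manifolds with a genus $k$ splitting of distance greater than $2k$~\cite{ST06}. Part~(3), and no other result here, uses the stabilization bound in Johnson's preprint~\cite{Jo11}. For $3g_\Phi(M)$ that bound gives only $\frac{21}{2}g(M)-3$.

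The gain over~\eqref{eq:old} can be arbitrarily large, in cases where the new trisections are minimal.

\begin{thm}\label{thm:sharp}
Let $k\geq2$.
\begin{enumerate}
\item There is a closed open book with binding $S^2$ and $g_\Phi(M)\geq2k$ whose trisection genus is $3k$.
\item There is a closed bundle $M_\Phi$ of trisection genus $6k+1$ such that every Heegaard surface of $M$ that is isotopic to its image under $\Phi$, with or without exchanging its sides, has genus at least $3k$.
\end{enumerate}
In both cases Theorem~\ref{thm:main} yields a minimal trisection, whereas~\eqref{eq:old} is at least $6k$ and $9k+1$, respectively.
\end{thm}

The monodromy can also lower the genus, if it carries some tunnels to others.

\begin{thm}\label{thm:cancel}
Let $M$ be closed and let $T=a_1\cup\dots\cup a_g$ be a tunnel system of $M^\circ$. Suppose that $\Phi(T)$ can be turned into $T$ by isotopies and slides in such a way that, for $i=1,\dots,c$, the arc $\Phi(a_i)$ is never the one being slid and ends up as $a_{\sigma(i)}$ with $\sigma(i)>i$. Then $\Ob(M^\circ,\Phi)$ and $M_\Phi$ have trisections of the respective types
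\[
(3g-c;\,g,g,g-c)\qquad\text{and}\qquad(3g+1-c;\,g+1,g+1,g+1-c).
\]
\end{thm}

\begin{cor}\label{cor:torus}
The $T^3$-bundle with monodromy $L\in SL_3(\Z)$ has trisection genus $10=3g(T^3)+1$ if $L$ is congruent to a scalar matrix modulo some prime. Otherwise its trisection genus is at most $9$.
\end{cor}

Koenig asks at the end of~\cite{Ko21} whether a bundle $M_\Phi$ can have a trisection of genus less than $3g(M)+1$. Corollary~\ref{cor:torus} provides such bundles. They include examples with $b_1=1$, where no other fibre is available.

\subsection{Previous work}
Gay and Kirby~\cite{GK16} trisect closed bundles with genus $6g_\Phi(M)+1$; see also~\cite{BS18}. Koenig~\cite{Ko21} obtains genus $3g+1$ whenever $\Phi$ preserves or flips a splitting of genus $g$. This is the case $h=g$ of Corollary~\ref{cor:bounds}(1). The monodromy in Theorem~\ref{thm:sharp}(1) is such a flip, while in Theorem~\ref{thm:sharp}(2) Koenig's bound is also at least $9k+1$. Bundles with boundary are treated by Dissler~\cite{Di23}, spun manifolds by Meier~\cite{Me18}, and general open books in~\cite{KS23}. All these constructions start from an invariant Heegaard surface.

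Several of our ingredients come from earlier work. Tubing the binding along arcs in three pages is the idea of~\cite{Me18,KS23}. Section~\ref{sec:defect} uses the stabilization move of~\cite{GK16}, along arcs that need not be trivial, and Section~\ref{sec:empty} adapts the sphere surgery of Gay and Meier~\cite{GM22}. Heegaard spines containing the spines of two given splittings are used in~\cite{Jo11} to find common stabilizations, based on a result of Lei~\cite{Le00}. Theorem~\ref{thm:sharp} rests on the existence of splittings that need many stabilizations to become isotopic~\cite{HTT09}, in the form proved by Takao~\cite{Ta11} with a method of Johnson.

\subsection{Outline and organization of the paper}
Three pages cut $W$ into three chapters of the form $M\times I$. Removing a neighborhood of $T_j\times I$ from the $j$-th chapter, where $T_j$ is a tunnel system, leaves a $1$-handlebody. We hand the removed piece to the next chapter. There it is attached along $3$-balls and does not change the topology. The result is a trisection as soon as each $T_{j-1}\cup T_j$ is a tunnel system. Nothing forces consecutive systems to describe the same splitting, and the monodromy does not have to be factorized.

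Section~\ref{sec:background} collects what we need on tunnel systems and the defect. Section~\ref{sec:proof} contains the construction and the variant that proves Theorem~\ref{thm:cancel}. The other results are deduced in Section~\ref{sec:ex}.

\begin{convention}
Manifolds are smooth, compact and oriented, $M$ is connected, and $\Phi$ preserves the orientation. Corners are rounded without comment.
\end{convention}

\section{Background}\label{sec:background}

\subsection{Open books}
Let $\partial M=B\cup_CP$, where $C=\partial B=\partial P$, and let $\Phi$ be the identity near $B$. We use the model
\[
W=(M\times\R)/\!\sim,\qquad (x,t)\sim(\Phi(x),t+3),\qquad (b,t)\sim(b,t')\ \text{ for } b\in B.
\]
It agrees with the one in~\cite{KS23} after reversing and rescaling $t$. Isotopies of $\Phi$ relative to $B$ do not change $W$. A collar $B\times[0,1]\subset M$ gives a neighborhood $B\times D^2$ of the binding via $((b,s),t)\mapsto(b,se^{2\pi it/3})$.

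For $A\subset M$ and $J\subset\R$ let $\langle A,J\rangle$ be the image of $A\times J$ in $W$. Suppose that $A$ is a codimension $0$ submanifold, vertical in the collar, and that $J$ is a closed interval of length strictly between $0$ and $3$. Then $\langle A,J\rangle$ arises from $A\times J$ by collapsing the intervals over $A\cap B$, so it is diffeomorphic to $A\times J$.

\subsection{Heegaard splittings and tunnel systems}
A \emph{compression body on $P$} is a connected manifold $H$ obtained from $P\times[0,1]$ by attaching $1$-handles to $P\times\{1\}$, or a handlebody if $P=\emptyset$. Its \emph{genus} is that of $\partial_+H$, the closure of $\partial H\setminus (P\times\{0\})$. A \emph{Heegaard splitting} is an ordered pair $\cH=(K,H)$ of compression bodies on $B$ and on $P$ with $M=K\cup H$ and $K\cap H=\partial_+K=\partial_+H$. Splittings are considered up to isotopy. For closed $M$ we write $\overline\cH=(H,K)$.

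Assume $B\neq\emptyset$. An \emph{arc system} $T$ is a finite union of disjoint properly embedded arcs that end in the interior of $B$ and are vertical near $B$. We write $\nu T$ for a closed tubular neighborhood, $E(T)$ for the closure of its complement, and $\tau T=\nu T\cap E(T)$ for the union of the \emph{tubes} around the arcs. The disks $\nu T\cap B$ are the \emph{feet} of $T$.

We call $T$ a \emph{tunnel system} if $E(T)$ is a compression body on $P$. In that case a neighborhood of $B\cup T$ and its complement form a splitting $\cH$, and
\begin{equation}\label{eq:genus}
g(\cH)=|T|+\beta,\qquad\text{where }\beta=g(B)-|B|+1 .
\end{equation}
Every splitting arises in this way, from the cores of the $1$-handles of $K$.

A \emph{slide} of an arc $a\subset T$ drags one end of $a$ along a path in the surface obtained by tubing $B$ along $T\setminus a$, until it lands on $B$ again. It does not change the diffeomorphism type of $(E(T),P)$. We use the standard fact that two tunnel systems describe the same splitting exactly if they are related by slides and proper isotopies. See~\cite[Section~2]{Sc24}, and~\cite[Theorem~2.3]{KS23} for the case that $B$ has boundary or sphere components.

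If $B=\emptyset$, we isotope $\Phi$ to be the identity near a ball $D$ in the interior of $M$ and pass to $M^\circ=M\setminus\mathring D$ with binding $\partial D$. Placing $D$ inside $K$ identifies the splittings of $M$ with those of $M^\circ$. Indeed, $\pi_1(K)\to\pi_1(M)$ is onto, so an isotopy between two splittings can be replaced by one that does not move the center of $D$.

\subsection{The defect}
We define $\delta(\cH,\cH')$ as the minimum of $|U|$ over all triples of disjoint arc systems $T,T',U$ such that $T$ is a tunnel system for $\cH$, $T'$ is a tunnel system for $\cH'$, and $T\cup T'\cup U$ is a tunnel system. The defect is symmetric and invariant under $\Phi$. It is finite: build $E(T\cup T')$ from a collar of $P$ (or from a ball) with $1$- and $2$-handles, and let $U$ consist of the cocores of the $2$-handles.

\begin{lem}\label{lem:zero}
\leavevmode
\begin{enumerate}[(i)]
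\item If $\cH'$ is obtained from $\cH$ by $n\geq0$ stabilizations, then $\delta(\cH,\cH')=0$.
\item If $M$ is closed, then $\delta(\cH,\overline\cH)=0$.
\item For splittings $\cH_i,\cH_i'$ of closed manifolds $M_i$ we have
\[
\delta(\cH_1\#\cH_2,\cH_1'\#\cH_2')\leq\delta(\cH_1,\cH_1')+\delta(\cH_2,\cH_2').
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The splitting $\cH'$ has a tunnel system $T'$ that contains a tunnel system for $\cH$. Let $T$ be a parallel copy of this subsystem. Its arcs are simultaneously boundary parallel in $E(T')$, so drilling them out adds $1$-handles to $E(T')$.

(ii) Let $F$ be the Heegaard surface, and let $\Gamma\subset K$ and $\Gamma'\subset H$ be spines with one vertex each. Their joint exterior is $F\times[-1,1]$. Join the two vertices by an arc that is vertical in this product, and let $D$ be a neighborhood of the arc. Then $T=\Gamma\cap M^\circ$ and $T'=\Gamma'\cap M^\circ$ describe $\cH$ and $\overline\cH$. The exterior $E(T\cup T')\cong(F\setminus\mathring D)\times[-1,1]$ is a handlebody.

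(iii) We have $(M_1\#M_2)^\circ=M_1^\circ\natural M_2^\circ$. The union of tunnel systems in the two summands is a tunnel system, and it describes the connected sum of the two splittings. Now take the union of optimal triples.
\end{proof}

We need to realize the defect with prescribed tunnel systems, using only isotopies that fix the binding.

\begin{lem}\label{lem:ends}
Let $S$ and $T$ be properly isotopic arc systems. Let $Q$ be a finite union of disjoint disks in the interior of $B$ that misses $\partial S\cup\partial T$. Then $f(T)=\Psi(S)$ for diffeomorphisms $f,\Psi$ of $M$ such that
\begin{enumerate}[(i)]
\item $f$ is isotopic to the identity and supported in an arbitrarily thin collar of $B\setminus Q$, and
\item $\Psi$ is isotopic to the identity relative to a neighborhood of $\partial M$.
\end{enumerate}
The arcs of $S$ and $T$ are matched as by the given isotopy.
\end{lem}

\begin{proof}
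Let $T^s$ be the isotopy, with $T^0=T$ and $T^1=S$. By general position its endpoints avoid the centers of the disks. After pushing their paths radially outwards, they avoid $Q$. Extend the motion of the endpoints to an isotopy $f_s$ of $M$ that starts at the identity and is supported in a thin collar of $B\setminus Q$. Put $f=f_1$. Then $ff_s^{-1}(T^s)$ is an isotopy from $f(T)$ to $S$ with fixed endpoints. We may take it to be constant near the endpoints, and isotopy extension gives $\Psi$.
\end{proof}

\begin{lem}\label{lem:realize}
Let $S$ and $S'$ be tunnel systems for $\cH$ and $\cH'$ with $\partial S\cap\partial S'=\emptyset$. Then there are a diffeomorphism $\Psi$ as in Lemma~\ref{lem:ends}(ii) and an arc system $U$ with $|U|=\delta(\cH,\cH')$ such that $S$, $\Psi(S')$ and $U$ are disjoint and their union is a tunnel system.
\end{lem}

\begin{proof}
Start with an optimal triple $T,T',U$. The path of a slide within $T$ can be chosen to miss the endpoints of $T'\cup U$. It then defines a slide within $T\cup T'\cup U$ that leaves $T'$ and $U$ untouched. An isotopy of $T$ extends to an ambient isotopy, which we apply to the whole triple. Both operations produce optimal triples, and the same is true with the roles of $T$ and $T'$ exchanged.

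So we can first turn $T'$ into $S'$ and then $T$ into $S$. After the second step $T'$ is still properly isotopic to $S'$. Apply Lemma~\ref{lem:ends} to $S'$ and $T'$, with $Q$ a small neighborhood of $\partial S$. Then $f(S)=S$, and the image of the triple under $f$ is as required.
\end{proof}

\subsection{Trisections}
We use the definitions of~\cite[Section~2.4]{KS23}, but allow the three sectors to have different genera. Thus a (relative) trisection is a decomposition $W=X_0\cup X_1\cup X_2$ with the following properties, where indices are read modulo $3$.
\begin{enumerate}[(i)]
\item $X_j\cong E_j\times I$ for a compression body $E_j$ on $P$ of genus $k_j$, and $X_j\cap\partial W$ corresponds to $P\times I$.
\item $L_j=X_{j-1}\cap X_j$ is a compression body on $P$ whose upper boundary $\partial_+L_j$ is $\Sigma=X_0\cap X_1\cap X_2$.
\item $L_j\cup_\Sigma L_{j+1}$ is the closure of $\partial X_j\setminus\partial W$.
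\end{enumerate}
Its type is $(g(\Sigma);k_0,k_1,k_2)$, followed by $g(P),|\partial P|$ if $P\neq\emptyset$. For closed $W$ we have $\chi(W)=2+g(\Sigma)-k_0-k_1-k_2$, and each $\pi_1(X_j)$ surjects onto $\pi_1(W)$. As observed in~\cite{CT19}, this gives
\begin{equation}\label{eq:lower}
g(\Sigma)\geq\chi(W)-2+3\operatorname{rk}\pi_1(W).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Until Section~\ref{sec:empty} we assume $B\neq\emptyset$. The surface $P$ may or may not be empty.

\subsection{Choice of arcs}
Choose tunnel systems $T_0,S_1,S_2$ for $\cH_0,\cH_1,\cH_2$ without common endpoints. We apply Lemma~\ref{lem:realize} three times:
\begin{itemize}
\item to $(T_0,S_1)$, which gives $T_1=\Psi_1(S_1)$ and $U_1$;
\item to $(T_1,S_2)$, which gives $T_2=\Psi_2(S_2)$ and $U_2$;
\item to $(T_2,\Phi(T_0))$, which gives $T_3=\Psi_3\Phi(T_0)$ and $U_3$.
\end{itemize}
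We replace $\Phi$ by $\Psi_3\Phi$, which changes neither $W$ nor the $\cH_j$, and set $T_{j+3}=\Phi(T_j)$ and $U_{j+3}=\Phi(U_j)$. Then, for every $j\in\Z$, the system $T_j$ describes $\cH_j$, and
\begin{equation}\label{eq:arcs}
T_{j-1}\sqcup T_j\sqcup U_j\ \text{ is a tunnel system},\qquad |U_j|=\delta(\cH_{j-1},\cH_j).
\end{equation}
After perturbing the $U_j$ we may assume that the six systems $T_0,T_1,T_2,U_1,U_2,U_3$ have pairwise disjoint feet. All neighborhoods are chosen thin and compatible with~$\Phi$.

\subsection{Sectors and trisection surface}\label{sec:sectors}
The chapter $\langle M,[j,j+1]\rangle$ is the union of
\[
Y_j=\langle E(T_j),[j,j+1]\rangle\qquad\text{and}\qquad Z_j=\langle\nu T_j,[j,j+1]\rangle .
\]
These sets depend only on $j$ modulo $3$. Two different chapters meet in a single page, and $\nu T_{j-1}\cap\nu T_j=\emptyset$. Hence $Z_0,Z_1,Z_2$ are pairwise disjoint. We define
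\[
X_j=Y_j\cup Z_{j-1}.
\]
Each component of $Z_{j-1}$ is a $4$-ball. It meets $Y_j$ in a component of $\langle\nu T_{j-1},j\rangle$, which is a $3$-ball in the boundary of both. Therefore
\begin{equation}\label{eq:sector}
X_j\cong Y_j\cong E(T_j)\times I,\qquad X_j\cap\partial W=\langle P,[j,j+1]\rangle .
\end{equation}

The intersection $L_j=X_{j-1}\cap X_j$ is the union of the three sets
\begin{align*}
Y_{j-1}\cap Y_j&=\langle E(T_{j-1}\cup T_j),j\rangle,\\
Y_{j-1}\cap Z_{j-1}&=\langle\tau T_{j-1},[j-1,j]\rangle,\\
Z_{j+1}\cap Y_j&=\langle\nu T_{j+1},j+1\rangle .
\end{align*}
The second set is a collar on the annuli $\langle\tau T_{j-1},j\rangle$ in the boundary of the first. The third set is disjoint from the second and consists of $1$-handles, attached to the first along the feet of $T_{j+1}$. Thus
\begin{equation}\label{eq:wall}
L_j\cong E(T_{j-1}\cup T_j)\cup\big(|T_{j+1}|\text{ many $1$-handles}\big).
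\end{equation}
The same description shows that $\partial L_j=\langle P,j\rangle\cup\Sigma$, where
\[
\Sigma=\Big(B\setminus\bigcup_{i=0}^2\nu T_i\Big)\cup\bigcup_{i=0}^2\langle\tau T_i,i\rangle .
\]

This surface is the triple intersection. Indeed, the interior of a chapter meets only two sectors. A point of the page $\langle M,j\rangle$ outside $B$ lies in $X_{j+1}$ exactly if it lies in $\nu T_j$. Such a point always lies in $X_{j-1}$, and it lies in $X_j$ exactly if it lies in $\tau T_j$. Finally, a point of $B$ fails to lie in $X_j$ exactly if it is interior to a foot of $T_j$.

Near the boundary of a foot the decomposition is the product of a circle with the cone on a $2$-sphere that is cut into three disks by a theta graph. So there, as along the rest of $\Sigma$, the three sectors meet in the usual way after rounding corners.

\subsection{Compression bodies}\label{sec:defect}
If all defects vanish, then~\eqref{eq:arcs}, \eqref{eq:sector} and~\eqref{eq:wall} show that we have a trisection. In general, $\langle U_j,j\rangle$ is a family of properly embedded arcs in $L_j$ with ends on $\Sigma$. For $j=1,2,3$ we remove a thin $4$-dimensional neighborhood $N_j$ of this family from $X_{j-1}\cup X_j$ and add it to $X_{j+1}$. Each arc has the following effect.
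\begin{itemize}
\item The sector $X_{j+1}$ gains a $1$-handle. The other two sectors lose a neighborhood of an arc in their boundary and keep their diffeomorphism type.
\item The arc is drilled out of $L_j$, while $L_{j+1}$ and $L_{j+2}$ each gain a $1$-handle.
\item The surface $\Sigma$ is tubed along the arc.
\end{itemize}
Afterwards $L_j$ is $E(T_{j-1}\cup T_j\cup U_j)$ with $1$-handles attached to its upper boundary. By~\eqref{eq:arcs} it is a compression body on $P$. In particular, $\Sigma=\partial_+L_j$ is connected.

The sector $X_j$ is now $E(T_j)\times I$ with $|U_{j+2}|=\delta(\cH_{j+1},\cH_{j+2})$ additional $1$-handles, attached away from $\partial W$. This is the product of $I$ with a compression body on $P$ of genus $k_j$. Finally, $\Sigma$ is obtained from $B$ by adding one tube for each arc of the six systems. By~\eqref{eq:genus},
\[
g(\Sigma)=\beta+\sum_{j=0}^2\big(|T_j|+|U_j|\big)=\ell-2\beta=\ell-2g(B)+2(|B|-1).
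\]
This proves parts~(1) and~(3) of Theorem~\ref{thm:main}.

\subsection{Trisection diagram}
For $j=1,2,3$ the description of $L_j$ shows that its curves on $\Sigma$ are
\begin{itemize}
\item the boundaries of a complete system of meridian disks of $E(T_{j-1}\cup T_j\cup U_j)$, isotoped off the feet of the other three systems, and
\item one meridian of each tube belonging to $T_{j+1}$, $U_{j+1}$ or $U_{j+2}$.
\end{itemize}
The monodromy enters only for $j=3$, where curves on the tubes of $T_3$ are carried to the tubes of $T_0$ by $\Phi^{-1}$.

\subsection{Empty binding}\label{sec:empty}
Now let $W=M_\Phi$. We apply the construction to the open book $W^\circ$ with page $M^\circ$ and binding $B=\partial D$. Here $\beta=0$, so we get a trisection of genus $\ell$. The bundle $W$ is obtained from $W^\circ$ by surgery on the sphere $B$. This surgery depends only on the isotopy class of $B$, since $\pi_2(SO(2))=0$.

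Identify $B$ with the unit sphere in $\mathbb{C}\times\R$, and let $z\colon B\to\mathbb{C}$ be the projection. Let $R_j\subset B$ be the closed lune on which $2\pi j/3\leq\arg z\leq2\pi(j+1)/3$. Since the feet are disjoint disks, we can choose the identification so that
\begin{equation}\label{eq:lunes}
\text{no foot meets an edge of a lune, and $R_j$ contains no foot of $T_j$.}
\end{equation}
For small $\varepsilon>0$ the sphere
\[
S=\{(b,\varepsilon z(b)):b\in B\}\subset B\times D^2
\]
is isotopic to $B$. It meets $B$ transversely in the two poles. It meets the page $\langle M^\circ,j\rangle$ in the graph $e_j$ over $R_{j-1}\cap R_j$, and the $j$-th chapter in the graph $\Delta_j$ over $R_j$. By~\eqref{eq:lunes} it misses all $Z_j$ and, if they are thin enough, all $N_j$. Also by~\eqref{eq:lunes}, the disk $\Delta_j$ is boundary parallel in $Y_j$ through the ball
\begin{equation}\label{eq:ball}
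\{(b,sz(b)):b\in R_j,\ 0\leq s\leq\varepsilon\}.
\end{equation}
In the same way the arc $e_j$ is boundary parallel in $E(T_{j-1}\cup T_j\cup U_j)$.

By transversality $S$ has a thin neighborhood $S\times D^2$ that meets $X_j$ in $\Delta_j\times D^2$. Removing it drills a boundary parallel disk out of $Y_j$ and a boundary parallel arc out of $E(T_{j-1}\cup T_j\cup U_j)$. So each of these gains one $1$-handle. The other pieces of $X_j$ and $L_j$ are attached away from $S$, and hence $X_j$ and $L_j$ gain one $1$-handle as well.

We now glue in $D^3\times S^1$, regard $D^3$ as the cone on $S$, and add $\operatorname{cone}(\Delta_j)\times S^1$ to $X_j$. This attaches only collars to the $X_j$ and $L_j$. The surface $\Sigma$ loses two disks around the poles and gains an annulus. So we have trisected $W$, with $g(\Sigma)$ and all $k_j$ raised by one. The additional meridian disk of $L_j$ is the disk along which $e_j$ is boundary parallel, extended over the collar; the other meridian disks are chosen disjoint from it. This proves parts~(2) and~(4) of Theorem~\ref{thm:main}.\qed

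\subsection{Cancelling handles}
If a component of $Z_j$ is allowed to run through two chapters, it is attached to the third sector as a $2$-handle. We use this to cancel $1$-handles.

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Let $(K,H)$ be the splitting described by $T$. Arrange $T$, $T'$ and $D$ as in the proof of Lemma~\ref{lem:zero}(ii). The Heegaard surface cuts $B=\partial D$ into disks $B_K\supset\partial T$ and $B_H\supset\partial T'$. Take meridian disks of the edges of $\Gamma$ and extend them vertically over $F\times[-1,1]$. This gives a complete system $D_1,\dots,D_g$ of meridian disks of $E(T')$. They miss $B_K$, and $D_l$ meets $T$ in a single point, which lies on $a_l$.

Run the given sequence of moves backwards, postponing all isotopies to the end. The slides can be performed within $T\cup T'$, as in the proof of Lemma~\ref{lem:realize}. We obtain a system $\widetilde T$ that contains $a_{\sigma(1)},\dots,a_{\sigma(c)}$ and for which $\widetilde T\cup T'$ is a tunnel system. Moreover, a proper isotopy takes $\widetilde T$ to $\Phi(T)$ and $a_{\sigma(i)}$ to $\Phi(a_i)$. We move the ends of the slid arcs back into $B_K$, apply Lemma~\ref{lem:ends} with $Q=B_H$, and replace $\Phi$ by $\Psi\Phi$. Then $\Phi(T)=f(\widetilde T)$, where $f$ fixes $T'$ and all $D_l$. Hence $T'\cup\Phi(T)$ is a tunnel system, and for $i\leq c$ the arc $\Phi(a_i)$ meets $\bigcup_lD_l$ in a single point, which lies on $D_{\sigma(i)}$.

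Let $A=a_1\cup\dots\cup a_c$. Put $T_0=T$, $T_2=T'$ and $T_3=\Phi(T)$, and let $T_1$ be the union of $A$ and a parallel copy of $T\setminus A$. Then $T_0\cup T_1$, $T_1\cup T_2$ and $T_2\cup T_3$ are tunnel systems with $2g-c$, $2g$ and $2g$ arcs. With $Y_j$ and $Z_j$ as in Section~\ref{sec:sectors}, we define
\begin{align*}
X_0&=Y_0\cup Z_2,\\
X_1&=Y_1\cup\langle\nu(T_0\setminus A),[0,1]\rangle,\\
X_2&=Y_2\cup\langle\nu(T_1\setminus A),[1,2]\rangle\cup\langle\nu A,[0,2]\rangle .
\end{align*}
The pairwise intersections are
\begin{align*}
L_1&=\langle E(T_0\cup T_1),1\rangle\cup\langle\tau(T_0\setminus A),[0,1]\rangle\cup\langle\nu T_2,2\rangle,\\
L_2&=\langle E(T_1\cup T_2),2\rangle\cup\langle\tau T_1,[1,2]\rangle\cup\langle\nu(T_0\setminus A),0\rangle,\\
L_3&=\langle E(T_2\cup T_3),3\rangle\cup\langle\tau T_2,[2,3]\rangle\cup\langle\tau A,[0,1]\rangle\cup\langle\nu(T_1\setminus A),1\rangle .
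\end{align*}
In each line the first term is a handlebody, the last term consists of $1$-handles, and the others are collars. So each $L_j$ is a handlebody of genus $3g-c$. Their common boundary is $B$, tubed along $T_0\setminus A$, $T_1$ and $T_2$ in the pages $0$, $1$ and $2$. As before, $X_0$ and $X_1$ are $1$-handlebodies of genus $g$.

Up to attaching $4$-balls along $3$-balls, $X_2$ is the $1$-handlebody $Y_2$ with $c$ many $2$-handles, namely the components of $\langle\nu A,[0,2]\rangle$. Their attaching circles are
\[
\gamma_i=\langle a_i,2\rangle\cup\langle\Phi(a_i),3\rangle,\qquad i=1,\dots,c .
\]
The cocores of the $1$-handles of $Y_2$ are the balls $\langle D_l,[2,3]\rangle$. So $\gamma_i$ runs once over the $i$-th and once over the $\sigma(i)$-th $1$-handle, and over no other. Since $\sigma(i)>i$, only $\gamma_1$ runs over the first $1$-handle, and this pair cancels without changing the other attaching circles. Then only $\gamma_2$ runs over the second $1$-handle, and so on. Hence $X_2$ is a $1$-handlebody of genus $g-c$. This proves the claim for $\Ob(M^\circ,\Phi)$.

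For $M_\Phi$ we choose the lunes so that $R_0$, $R_1$ and $R_2$ contain the feet of $T_2$, $T_0\setminus A$ and $T_1$, respectively, and so that $R_2\subset B_K$. Then~\eqref{eq:lunes} holds, and we perform the surgery of Section~\ref{sec:empty}. For $j=2$ the ball~\eqref{eq:ball} misses the cocores $\langle D_l,[2,3]\rangle$. They therefore remain cocores of $1$-handles after $\Delta_2$ is drilled out, and the same $c$ cancellations take place.
\end{proof}

\section{Applications and Examples}\label{sec:ex}

\subsection{Bounds in terms of the Heegaard genus}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
(1) Let $\cH'$ be the common stabilization, and apply Theorem~\ref{thm:main} to $(\cH,\cH',\Phi(\cH))$. If $M$ is closed and $\cH'$ stabilizes $\cH$ and $\overline{\Phi(\cH)}$, use $(\cH,\cH',\overline{\Phi(\cH)})$ instead. In both cases all defects vanish by Lemma~\ref{lem:zero}.

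(2) We claim that any two minimal genus splittings of $M$ have defect zero. For a single summand this follows from Lemma~\ref{lem:zero}(i) and~(ii). Now let $M=M_1\#M_2$ be a non-trivial sum. By the strong Haken theorem~\cite{Sc24}, every Heegaard surface of a closed $3$-manifold can be isotoped to meet a given essential sphere in a single circle. So every minimal genus splitting of $M$ is a sum, along one fixed sphere, of splittings of $M_1$ and $M_2$, and these must have minimal genus. The claim follows by induction from Lemma~\ref{lem:zero}(iii). Taking $\cH_0=\cH_1=\cH_2$ of minimal genus now gives $\ell=3g(M)$.

(3) By~\cite[Theorem~1]{Jo11}, splittings of genera $p$ and $q$ of a closed $3$-manifold have a common stabilization of genus at most $\frac32p+2q-1$. Apply~(1) with $p=q=g(M)\geq1$.
\end{proof}

\begin{rem}
We do not know whether $\ell_\Phi(M)=3g(M)$ always holds. For closed $M$, the splitting described by a tunnel system $T\cup T'$ stabilizes those described by $T$ and $T'$; see~\cite{Le00} and~\cite[Lemma~2]{Jo11}. So this equality would imply $g_\Phi(M)\leq2g(M)$, which is stronger than the general stabilization bounds known to us.
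\end{rem}

\subsection{Minimal trisections from high distance splittings}
Let $d$ be the metric on the curve complex of a closed surface $F$ of genus $k\geq2$. The \emph{disk set} of a handlebody bounded by $F$ consists of the essential curves that bound disks in it. The \emph{distance} of a splitting is the distance between its two disk sets. We use the following results.
\begin{enumerate}[(a)]
\item There are genus $k$ splittings of arbitrarily large distance~\cite[Theorem~2.7]{He01}.
\item There is a constant $q$ such that every geodesic with both ends in a disk set stays within distance $q$ of that set~\cite{MM04}.
\item For an essential curve $\gamma$ let $d_\gamma$ be the annular projection distance, defined on curves that cross $\gamma$. There is a constant $C_0$ such that $d_\gamma(x,y)\leq C_0$ whenever all vertices of some geodesic from $x$ to $y$ cross $\gamma$. The Dehn twist $t$ along $\gamma$ satisfies $d_\gamma(x,t^mx)\geq|m|$. See~\cite[Theorem~3.1 and Section~2.4]{MM00}.
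\item If a Heegaard surface $F$ of a closed $3$-manifold has distance greater than $2n$, then every Heegaard surface of genus at most $n$ is isotopic to $F$ or to a stabilization of $F$~\cite{ST06}.
\item If $\cH_1$ and $\cH_2$ are genus $k$ splittings of closed $3$-manifolds whose distances are sufficiently large in terms of $k$, then every common stabilization of the Heegaard surfaces of $\cH_1\#\cH_2$ and $\overline{\cH}_1\#\cH_2$ has genus at least $3k$. Here isotopies need not respect the sides~\cite{Ta11}.
\end{enumerate}

\begin{lem}\label{lem:flip}
For all $k\geq2$ and $n$ there are a closed $3$-manifold $N$, a genus $k$ splitting $\cH$ of $N$ of distance greater than $n$, and an orientation preserving involution $\iota$ of $N$ with $\iota(\cH)=\overline\cH$, such that $H_1(N;\F_2)\cong\F_2^k$ and $\iota$ acts trivially on this group.
\end{lem}

\begin{proof}
Let $V$ be a planar surface with $k+1$ boundary circles. Put $H=V\times[-1,1]$ and $F=\partial H$, and let $\cD$ be the disk set of $H$. Let $r$ be the reflection in the second factor. Let $G$ be the finite index subgroup of the mapping class group of $F$ that acts trivially on $H_1(F;\F_2)$.

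For $\psi\in G$ we glue two copies of $H$ by the orientation reversing involution $\psi^{-1}r\psi$ of $F$ and call the result $N$. Exchanging the copies is a well-defined orientation preserving involution $\iota$. The gluing map acts on $H_1(F;\F_2)$ as $r$ does, and $r$ acts trivially on $H_1(H;\F_2)$. By Mayer--Vietoris, $H_1(N;\F_2)$ is therefore the quotient of $H_1(H;\F_2)^2$ by the diagonal. This proves the homological claims. The distance of the splitting is $d(\psi\cD,r\psi\cD)$, and it remains to make it large.

Let $\gamma$ be a component of $\partial V\times\{0\}$, and let $t$ be the Dehn twist along $\gamma$. Then $r(\gamma)=\gamma$ and $rt=t^{-1}r$. By~(a) there are mapping classes $\phi_i$ with $d(\cD,\phi_i\cD)\to\infty$. Passing to a subsequence, we may write $\phi_i=\eta\psi_i$ with $\eta$ fixed and $\psi_i\in G$. Then $d(\gamma,\psi_i\cD)=d(\eta\gamma,\phi_i\cD)\to\infty$. Fix $i$ such that $\cD'=\psi_i\cD$ has distance $R\geq q+n+2$ from $\gamma$.

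By~(b), all vertices of a geodesic with ends in $\cD'$ cross $\gamma$. The same holds for $r\cD'$. So $d_\gamma$ is bounded on $\cD'\cup r\cD'$ by~(c). For a large even number $m$ it follows that $d_\gamma(x,y)>C_0$ for all $x\in t^m\cD'$ and all $y\in t^{-m}r\cD'=rt^m\cD'$. By~(c) every geodesic from $x$ to $y$ comes within distance $1$ of $\gamma$, and hence $d(x,y)\geq2R-2>n$. Thus $\psi=t^m\psi_i\in G$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $N,\cH,\iota$ from Lemma~\ref{lem:flip}, with distance greater than $6k$ and large enough for~(e). Isotope $\iota$ to be the identity near a ball.

(1) Let $W=\Ob(N^\circ,\iota)$. By Lemma~\ref{lem:zero}, the triple $(\cH,\cH,\cH)$ gives a trisection of genus $3k$. The group $H_1(W;\F_2)$ is the group of coinvariants of $\iota$ on $H_1(N;\F_2)$, so it has dimension $k$. Since $\chi(W)=2$, the trisection is minimal by~\eqref{eq:lower}.

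Suppose that $\iota$ preserves a splitting $\cH'$ of genus less than $2k$ up to isotopy. By~(d), $\cH'$ is a possibly trivial stabilization of $\cH$ or of $\overline\cH$, and by invariance it stabilizes both. Then $\cH'\#\cH$ is a common stabilization of $\cH\#\cH$ and $\overline\cH\#\cH$ of genus less than $3k$. This contradicts~(e).

(2) Let $M=N\#N$, $\Phi=\iota\#\operatorname{id}$ and $W=M_\Phi$. The monodromy exchanges $\cH\#\cH$ and $\overline\cH\#\cH$, which have defect zero by Lemma~\ref{lem:zero}. So three copies of $\cH\#\cH$ give a trisection of genus $6k+1$. It is minimal by~\eqref{eq:lower}, because $\chi(W)=0$ and $\dim H_1(W;\F_2)=2k+1$.

Let $F_+$ and $F_-$ be the Heegaard surfaces of $\cH\#\cH$ and $\overline\cH\#\cH$. They are also the surfaces of $\overline\cH\#\overline\cH$ and $\cH\#\overline\cH$. By the strong Haken theorem and~(d), every Heegaard surface $F'$ of $M$ of genus less than $3k$ is a possibly trivial stabilization of $F_+$ or $F_-$. If $\Phi(F')$ were isotopic to $F'$, then $F'$ would stabilize both, contradicting~(e).
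\end{proof}

\subsection{Torus bundles}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
Let $W$ be the bundle, and suppose first that $L\equiv\lambda I$ modulo a prime $p$. Then $\pi_1(W)$ surjects onto $\F_p^3\rtimes_\lambda\Z$. This group cannot be generated by three elements. Indeed, after Nielsen moves two of them lie in $\F_p^3$, and the third must map to a generator of $\Z$. The span of the first two is normal, so it is the whole intersection of the generated subgroup with $\F_p^3$. By~\eqref{eq:lower} the trisection genus is at least $10$. Equality follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:bounds}(2).

Now suppose that $L$ is not scalar modulo any prime. By Laffey and Reams~\cite{LR94}, every non-scalar integer matrix of size at least $3$ is similar over $\Z$ to a matrix $(b_{ij})$ in which $b_{12}$ divides all off-diagonal entries and all differences of diagonal entries. Such a matrix is scalar modulo $b_{12}$, so in our case $b_{12}=\pm1$. Hence there is a basis $u_1,u_2,u_3$ of $\Z^3$ with $Lu_1=u_2$.

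Let $D$ be a small round ball about the origin of $T^3$. For any basis $v_1,v_2,v_3$ of $\Z^3$, the straight circles through the origin in these directions form a tunnel system of $T^3\setminus\mathring D$. Replacing $v_j$ by $v_j\pm v_i$ slides the $j$-th arc over the $i$-th, across the flat triangle with sides $v_j$, $\pm v_i$ and $v_j\pm v_i$.

Let $T$ be the system given by $u_1,u_2,u_3$. A radial isotopy makes $L$ preserve $D$, and a further isotopy preserving $D$ makes it the identity near $D$. Then $\Phi(T)$ is properly isotopic to the system given by $u_2,Lu_2,Lu_3$. Apply the Euclidean algorithm to the last two vectors modulo $u_2$, and then subtract multiples of $u_2$ from them. This turns the basis into $u_2,\pm u_3,\pm u_1$ without ever changing the first vector. So Theorem~\ref{thm:cancel} applies with $g=3$, $c=1$ and $\sigma(1)=2$, and it gives a $(9;4,4,3)$-trisection.
\end{proof}

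\end{document}
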